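# A short proof of the Wasserstein bounds for the multi-dimensional elephant random walk

Claude

*Autonomous unpublished manuscript*

**Abstract.** Liang proved $p$-Wasserstein bounds, linear in $p$, for the diffusive and critical elephant random walk on $\mathbb Z^d$. We give a short self-contained proof of the full theorem. We smooth with Gaussians of deterministic scalar variance. The error is then a sum of two conditional expectations, one bounded by Taylor's formula and the other by Jensen's inequality. One more Taylor term removes the logarithm from Liang's rate when $a<1/3$.

## 1. Statement and background

Fix $d\ge1$ and $a\in[-\frac1{2d-1},\frac12]$ with $a>-1$. Let $\mathcal E=\{\pm e_1,\dots,\pm e_d\}$. The elephant random walk is $S_n=X_1+\dots+X_n$, where $X_1$ is uniform on $\mathcal E$ and
$$
\mathbf P(X_{k+1}=y\mid\mathcal F_k)=\frac ak\sum_{j\le k}\mathbf 1_{\{X_j=y\}}+\frac{1-a}{2d},\qquad y\in\mathcal E .
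$$
Here $\mathcal F_k=\sigma(X_1,\dots,X_k)$. Put
$$
b_k=\frac{\Gamma(a+1)\Gamma(k)}{\Gamma(k+a)},\qquad v_k=\sum_{j=1}^kb_j^2,\qquad B_k=\sum_{j=k}^nb_j^2,
$$
$$
T_n=\sqrt{d/v_n}\;b_nS_n,\qquad \mathsf K_n=\operatorname{Cov}(T_n),\qquad \widehat T_n=\mathsf K_n^{-1/2}T_n,
$$
$$
L_n=\frac1{\sqrt{v_n}}\sum_{k=1}^n\frac{b_k^3}{B_k},\qquad
\delta_n=\frac{a^2}{v_n}\sum_{k=1}^{n-1}\frac{b_{k+1}^2}{k^2}\,\mathbf E|S_k|^2,\qquad \eta_n=L_n+\delta_n .
$$

Throughout, $Z\sim N(0,I_d)$, and $W_p(U,U')$ is the Euclidean $p$-Wasserstein distance between the laws of $U$ and $U'$. The constants $c,C>0$, and those implicit in $\asymp$ and $O(\cdot)$, depend only on $a$ and $d$.

**Theorem 1** (Liang [9, Theorem 2.1]). *We have $\mathsf K_n=(1-\delta_n)I_d$ with $0\le\delta_n\le a^2<1$. For all $n\ge1$ and $p\ge1$,*
$$
W_p(T_n,\mathsf K_n^{1/2}Z)\le CpL_n,\qquad W_p(\widehat T_n,Z)\le CpL_n, \tag{1}
$$
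$$
W_p(T_n,Z)\le C(pL_n+\sqrt p\,\delta_n)\le Cp\eta_n. \tag{2}
$$
*If $a=0$, then $\delta_n=0$. For $n\ge2$, and with $a\neq0$ in the formula for $\delta_n$,*
$$
L_n\asymp\begin{cases}n^{-1/2}\log(en),&a\le\frac13,\\ n^{-3(1/2-a)},&\frac13<a<\frac12,\\ (\log n)^{-3/2},&a=\frac12,\end{cases}
\qquad
\delta_n\asymp\begin{cases}n^{-1},&a<0,\\ n^{-(1-2a)},&0<a<\frac12,\\ (\log n)^{-1},&a=\frac12.\end{cases} \tag{3}
$$
*Hence $\eta_n\asymp L_n$ for $a\le\frac14$, and $\eta_n\asymp\delta_n$ for $a>\frac14$.*

### Previous results

The central limit theorem is due to Bercu and Laulin [4]. For $d=1$ and $1\le p\le2$, Dedecker, Fan, Hu and Merlevède [6] proved $W_p(T_n,Z)=O(n^{-1/2}+v_n^{-1/p})$. Murahara and Tokumitsu [10] found the optimal Kolmogorov rates for $d=1$.

Fang, Koike and Su [8] proved $W_p$ bounds for general multivariate martingales. Their bounds lose a cube root when the quadratic variation is random, as it is here.

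The only proof of Theorem 1 that I know is Liang's. It replaces the future of the walk by a Gaussian with the *random* conditional covariance of that future. This requires:

- a convolution inequality for random covariances, proved by differentiating matrix square roots and conditional expectations, and relying on three technical results of [8];
- pathwise ellipticity of the conditional covariances;
- bounds on the martingale increments of the remaining covariance, obtained from a recursion for $S_kS_k^\top$, with a separate analysis for $a<0$.

### What is new

The proof in Sections 2–4 needs none of these ingredients. We replace the future by a Gaussian with its *unconditional* covariance, which is a multiple of $I_d$.

This leaves a covariance mismatch at each step. When $a>1/4$, the mismatch is too large to be bounded by its size. However, it is centred, and only its conditional expectation given a noisy observation of the walk matters. Lemma 4(b) shows in a few lines that this conditioning gains a factor equal to the signal-to-noise ratio. That is exactly the factor needed.

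The method also gives a stronger bound, which is optimal in $n$.

**Theorem 2.** *If $a<1/3$, then $c/\sqrt n\le W_p(\widehat T_n,Z)\le Cp/\sqrt n$ for all $n\ge1$ and $p\ge1$.*

Section 5 recovers the other results of [9], and Section 6 proves Theorem 2. Neither section is used for Theorem 1.

Several ideas are borrowed, although we prove what we use.

- Lindeberg replacement in Wasserstein distance appears in [13, 8].
- Lemma 3 is the classical velocity bound [3, 1]. Bounds of this kind are used for normal approximation in [5, 8].
- Lemma 4(a) is an elementary bounded analogue of the estimate behind [8, Proposition 2.1].
- The Jensen step in Lemma 4(b) is a form of the change-of-measure argument used to bound selection bias in [11].
- The urn and martingale descriptions of the walk come from [2, 4].

### Textbook facts used

Write $|\cdot|$ for the Euclidean norm of a vector, matrix or tensor. Let $\|Y\|_q=(\mathbf E|Y|^q)^{1/q}$, and let
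$$\|Y\|_\psi=\sup_{q\ge1}\|Y\|_q/\sqrt q$$
be the sub-Gaussian norm. We use the following facts; see [12, §2.5] for the equivalent forms of sub-Gaussianity.

- **(F1)** $\|Z\|_\psi\le C$. By Cauchy–Schwarz, $\big\||Y||Y'|\big\|_p\le2p\|Y\|_\psi\|Y'\|_\psi$.
- **(F2)** If $Y$ is real and centred, then $\mathbf Ee^Y\le\exp(C\|Y\|_\psi^2)$.
- **(F3)** Martingale differences with deterministic bounds $|\xi_j|\le\beta_j$ satisfy $\|\sum_j\xi_j\|_\psi\le C(\sum_j\beta_j^2)^{1/2}$. This is the Azuma–Hoeffding inequality in each coordinate.

## 2. Two lemmas

In Sections 2 and 3, $Z$ is independent of the other given random variables, and those take finitely many values.

**Lemma 3.** *Let $H_t=U+t\xi+\rho_tZ$, where $\rho:[0,1]\to(0,\infty)$ is smooth and deterministic. Write $\dot H_t=\xi+\dot\rho_tZ$. Then*
$$
W_p(H_0,H_1)\le\int_0^1\big\|\mathbf E[\dot H_t\mid H_t]\big\|_p\,dt .
$$

*Proof.* Let $f_t$ be the density of $H_t$, a finite mixture of Gaussians. Let $u_t(h)=\mathbf E[\dot H_t\mid H_t=h]$. Since $Z=(H_t-U-t\xi)/\rho_t$, Bayes' formula shows that $u$ is smooth and grows at most linearly in $h$. So $u$ generates a flow of diffeomorphisms $\phi_t$ with $\phi_0=\mathrm{id}$.

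Differentiating $\mathbf E\varphi(H_t)$ for test functions $\varphi$ gives $\partial_tf_t+\operatorname{div}(f_tu_t)=0$. By Liouville's formula, $f_t(\phi_t)\det\nabla\phi_t$ is therefore constant in $t$. Thus $\phi_t(H_0)$ has the law of $H_t$. Now apply Minkowski's inequality to
$$\phi_1(H_0)-H_0=\int_0^1u_t(\phi_t(H_0))\,dt.\qquad\square$$

**Lemma 4.** *Let $U$ be a centred random vector, let $H=U+Z$, and let $p\ge1$.*

*(a) If $|U|\le\beta$ and $V=\operatorname{Cov}(U)$, then*
$$\|\mathbf E[U-VZ\mid H]\|_p\le Cp\beta^3 .$$

*(b) If $D$ is a centred random $d\times d$ matrix, possibly dependent on $U$, then*
$$\|\mathbf E[DZ\mid H]\|_p\le Cp\,\|D\|_\psi\|U\|_\psi .$$

*Proof.* For any function $Y$ of $(U,D)$, Bayes' formula reads
$$
\mathbf E[Y\mid H=h]=\frac{\mathbf E[Ye^{\theta}]}{\mathbf Ee^{\theta}},\qquad \theta=\langle h,U\rangle-\tfrac12|U|^2. \tag{4}
$$

(a) If $\beta>1$, the bound $\|U-VZ\|_p\le\beta+C\sqrt p\,\beta^2$ suffices. So let $\beta\le1$. Then $|\theta|\le\beta(1+|h|)$.

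Let $\mathbf E_\alpha$ denote expectation under the law tilted by $e^{\alpha\theta}$, and put $g(\alpha)=\mathbf E_\alpha U$. Then
$$
g(0)=0,\qquad g'(0)=Vh-\tfrac12\mathbf E[U|U|^2],\qquad
g''(\alpha)=\mathbf E_\alpha\big[(U-\mathbf E_\alpha U)(\theta-\mathbf E_\alpha\theta)^2\big]. \tag{5}
$$
In particular, $|g''|\le2\beta^3(1+|h|)^2$. Since $Z=H-U$,
$$
\mathbf E[U-VZ\mid H=h]=\big(g(1)-Vh\big)+Vg(1). \tag{6}
$$
By Taylor's formula and $|Vg(1)|\le\beta^3$, this has norm at most $3\beta^3(1+|h|)^2$. As $\|H\|_\psi\le C$, (F1) finishes the proof.

(b) Put $\sigma=\|U\|_\psi$. We may assume $\|D\|_\psi=1$ and $\sigma>0$. If $\sigma>1$, the bound $\|DZ\|_p\le Cp$ suffices. So let $\sigma\le1$.

Let $Y$ be an entry of $D$, and put $\tau=\sigma(1+|h|)$. Jensen's inequality gives $\mathbf Ee^\theta\ge e^{\mathbf E\theta}\ge e^{-\sigma^2}$. By Jensen's inequality again, then (4), then (F2),
$$
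e^{\pm\tau\mathbf E[Y\mid H=h]}\le\mathbf E[e^{\pm\tau Y}\mid H=h]\le e^{\sigma^2}\,\mathbf Ee^{\pm\tau Y+\langle h,U\rangle}\le e^{C\tau^2}.
$$
Taking logarithms gives $|\mathbf E[D\mid H]|\le C\sigma(1+|H|)$. Finally,
$$
\mathbf E[DZ\mid H]=\mathbf E[D\mid H]\,H-\mathbf E[DU\mid H].
$$
Since $\|H\|_\psi\le C$, both terms have $L^p$ norm at most $Cp\sigma$ by (F1). $\square$

## 3. A martingale bound

In this section $b_1,\dots,b_n$ may be any positive numbers, with $v_k=\sum_{j\le k}b_j^2$.

**Proposition 5.** *Let $M_k=\xi_1+\dots+\xi_k$, $0\le k\le n$, be a martingale in $\mathbb R^d$ for a filtration of finite $\sigma$-fields $\mathcal F_k$, with $|\xi_k|\le2b_k$. Let $V_k=\mathbf E[\xi_k\xi_k^\top\mid\mathcal F_{k-1}]$, and suppose that $\mathbf EV_k=s_kI_d$ with $s_k>0$. Put*
$$D_k=V_k-s_kI_d,\qquad r_k=s_{k+1}+\dots+s_n .$$
*Then, for all $p\ge1$,*
$$
W_p(M_n,\sqrt{r_0}\,Z)\le Cp\Big(b_n+\sum_{k<n}\frac{b_k^3+\|D_k\|_\psi\sqrt{v_k}}{r_k}\Big).
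$$

*Proof.* The vectors $G_k=M_k+\sqrt{r_k}\,Z$ lead from $G_0=\sqrt{r_0}\,Z$ to $G_n=M_n$. The last step costs at most $\|\xi_n-\sqrt{s_n}\,Z\|_p\le Cpb_n$.

For $k<n$, join $G_{k-1}$ to $G_k$ by
$$
H_t=M_{k-1}+t\xi_k+\rho_tZ,\qquad \rho_t^2=r_{k-1}-t^2s_k\ge r_k .
$$
Its derivative is
$$
\dot H_t=\Big(\xi_k-\frac t{\rho_t}V_kZ\Big)+\frac t{\rho_t}D_kZ. \tag{7}
$$
Fix $t\in(0,1]$. We bound the conditional expectation of each term.

For the first term, work on an atom of $\mathcal F_{k-1}$. Take $U=t\xi_k/\rho_t$, whose covariance there is $V=t^2V_k/\rho_t^2$. The term equals $(\rho_t/t)(U-VZ)$, and observing $H_t$ is the same as observing $U+Z$. Lemma 4(a), applied on every atom, gives
$$
\Big\|\mathbf E\Big[\xi_k-\frac t{\rho_t}V_kZ\,\Big|\,\mathcal F_{k-1},H_t\Big]\Big\|_p\le\frac{Cp\,b_k^3}{\rho_t^2}.
$$
Conditioning on $H_t$ alone can only decrease this norm.

For the second term, we do not condition on $\mathcal F_{k-1}$. Take $U=(M_{k-1}+t\xi_k)/\rho_t$, so that $H_t=\rho_t(U+Z)$. By (F3), $\|U\|_\psi\le C\sqrt{v_k}/\rho_t$. Lemma 4(b) gives
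$$
\Big\|\mathbf E\Big[\frac t{\rho_t}D_kZ\,\Big|\,H_t\Big]\Big\|_p\le\frac{Cp\,\|D_k\|_\psi\sqrt{v_k}}{\rho_t^2}.
$$

By Lemma 3,
$$
W_p(G_{k-1},G_k)\le Cp\,\frac{b_k^3+\|D_k\|_\psi\sqrt{v_k}}{r_k}. \tag{8}
$$
Sum over $k$. $\square$

## 4. Proof of Theorem 1

Let $\lambda_k=1$ if $a<1/2$, and $\lambda_k=\log(ek)$ if $a=1/2$. We have $b_1=1$ and $b_k=(1+a/k)b_{k+1}$. Hence
$$
b_k\asymp k^{-a},\qquad v_k\asymp k\lambda_kb_k^2. \tag{9}
$$

**Step 1: the martingale.** For $y\in\mathcal E$, let
$$\pi_k(y)=\mathbf P(X_k=y\mid\mathcal F_{k-1}),\qquad N_k(y)=\#\{j\le k:X_j=y\}-\frac k{2d}.$$
Then $\pi_1$ is uniform and $\pi_{k+1}=\pi_1+aN_k/k$. Therefore
$$N_{k+1}(y)=(1+a/k)N_k(y)+\mathbf 1_{\{X_{k+1}=y\}}-\pi_{k+1}(y),$$
and by induction
$$
b_kN_k(y)=\sum_{j\le k}b_j\big(\mathbf 1_{\{X_j=y\}}-\pi_j(y)\big). \tag{10}
$$
Multiply by $y$ and sum over $\mathcal E$. This shows that $M_k=b_kS_k$ is a martingale with differences
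$$\xi_k=b_k\big(X_k-\mathbf E[X_k\mid\mathcal F_{k-1}]\big),\qquad |\xi_k|\le2b_k .$$

By (10) and (F3), $\|N_k\|_\psi\le C\sqrt{v_k}/b_k$. So (9) gives
$$
\|\pi_k-\pi_1\|_\psi\le C\sqrt{\lambda_k/k}. \tag{11}
$$
Now $V_k/b_k^2$ is the covariance matrix of the law $\pi_k$. This is a polynomial in $\pi_k$, hence Lipschitz on the simplex. Centring at most doubles the $\psi$-norm, so
$$
\|D_k\|_\psi\le Cb_k^2\sqrt{\lambda_k/k},\qquad\text{and thus}\qquad \|D_k\|_\psi\sqrt{v_k}\le C\lambda_kb_k^3. \tag{12}
$$

**Step 2: the covariance.** The law of the walk is invariant under signed permutations of the coordinates. Hence $\mathbf EV_k=s_kI_d$, where $ds_k=\mathbf E|\xi_k|^2$. Since $\mathbf E[X_{k+1}\mid\mathcal F_k]=aS_k/k$,
$$
ds_1=1,\qquad ds_{k+1}=b_{k+1}^2\Big(1-\frac{a^2\,\mathbf E|S_k|^2}{k^2}\Big).
$$
Summing gives $\mathsf K_n=(dr_0/v_n)I_d=(1-\delta_n)I_d$. As $|S_k|\le k$, we also get
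$$
(1-a^2)b_k^2\le ds_k\le b_k^2 . \tag{13}
$$
It follows that $0\le\delta_n\le a^2$, and that $r_k\asymp B_{k+1}\asymp B_k$ for $k<n$.

Apply Proposition 5, using (12) and $b_n=b_n^3/B_n$. After rescaling,
$$
W_p(T_n,\mathsf K_n^{1/2}Z)\le CpL_n^*,\qquad L_n^*=\frac1{\sqrt{v_n}}\sum_{k=1}^n\frac{\lambda_kb_k^3}{B_k}. \tag{14}
$$

**Step 3: orders of magnitude.** We have $L_1^*=L_1$, so let $n\ge2$. For $k>n/2$, we have $b_k\asymp b_n$ and $B_k\asymp(n-k+1)b_n^2$.

If $a<1/2$, then $B_k\asymp v_n$ for $k\le n/2$. Hence
$$
L_n^*=L_n\asymp n^{-3(1/2-a)}\sum_{k\le n/2}k^{-3a}+\frac{\log(en)}{\sqrt n}.
$$

If $a=1/2$ and $k\le n/2$, then
$$v_n\asymp\lambda_k+\log(n/k)\le C\lambda_k\log(n/k)\le C\lambda_kB_k .$$
Using the term $k=1$ for the lower bound, we obtain
$$
v_n^{-3/2}\le L_n\le L_n^*\le Cv_n^{-3/2}\sum_{k\ge1}\frac{\lambda_k^2}{k^{3/2}}+C\frac{(\log(en))^{3/2}}{\sqrt n}\le Cv_n^{-3/2}.
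$$
In both cases $L_n^*\asymp L_n$, and $L_n$ has the order stated in (3).

By (13) and orthogonality of the $\xi_j$, we have $\mathbf E|S_k|^2\asymp v_k/b_k^2\asymp k\lambda_k$. Thus, for $a\ne0$,
$$\delta_n\asymp v_n^{-1}\sum_{k<n}\lambda_kk^{-1-2a}.$$
The sum has order $n^{-2a}$ if $a<0$, and order $1$ if $a>0$. This completes (3). Comparing the two rates in (3) gives the order of $\eta_n$.

**Conclusion.** The first bound in (1) is now (14). The second follows on dividing by $\sqrt{1-\delta_n}\ge\sqrt{1-a^2}$. Finally, (2) follows from (1) and
$$
W_p(\mathsf K_n^{1/2}Z,Z)\le(1-\sqrt{1-\delta_n})\|Z\|_p\le C\sqrt p\,\delta_n .\qquad\square
$$

## 5. Lower bounds and moderate deviations

For completeness, we derive the two other results of [9]. The arguments in this section are those of [9] and of Fang and Koike [7].

**Lower bounds** ([9, Proposition 2.2]). For $p\ge2$,
$$W_p(T_n,Z)\ge\|Z\|_2-\|T_n\|_2=\sqrt d\,(1-\sqrt{1-\delta_n}).$$
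If $a>1/4$, then $L_n=o(\delta_n)$. So, for all $p\ge1$ and all large $n$, (1) gives
$$
W_p(T_n,Z)\ge\mathbf E|Z|-\mathbf E|T_n|\ge(1-\sqrt{1-\delta_n})\,\mathbf E|Z|-CL_n\ge c\delta_n .
$$

**Moderate deviations** ([9, Theorem 2.3]). Let $(Y,\Delta)$ be $(\widehat T_n,L_n)$ or $(T_n,\eta_n)$, with $n$ so large that $\Delta\le1$. Put $F(x)=\mathbf P(|Z|>x)$. Then
$$
\Big|\frac{\mathbf P(|Y|>x)}{F(x)}-1\Big|\le C(1+x)(1+|\log\Delta|+x^2)\Delta,\qquad0\le x\le\Delta^{-1/3}. \tag{15}
$$
In particular, the ratio tends to $1$ uniformly for $0\le x\le x_n$ when $x_n=o(\Delta^{-1/3})$.

*Proof.* The density of $|Z|$ is proportional to $y^{d-1}e^{-y^2/2}$. Hence, for $x>0$,
$$
0\le-(\log F)'(x)\le e^{-x^2/2}\Big/\int_x^\infty e^{-y^2/2}\,dy\le C(1+x). \tag{16}
$$
Also $F=1$ on $(-\infty,0]$. Choose $p=1-\log(\Delta F(x))$. By (16), $p\le C(1+|\log\Delta|+x^2)$.

By Theorem 1, we can couple $Y$ and $Z$ so that $\|Y-Z\|_p\le\varepsilon/e$, where $\varepsilon=Cp\Delta$. Markov's inequality gives $\mathbf P(|Y-Z|>\varepsilon)\le e^{-p}\le\Delta F(x)$. Therefore
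$$
F(x+\varepsilon)-\Delta F(x)\le\mathbf P(|Y|>x)\le F(x-\varepsilon)+\Delta F(x).
$$
In the stated range, $(1+x)\varepsilon\le C$. So (16) gives $|F(x\pm\varepsilon)/F(x)-1|\le C(1+x)\varepsilon$, and (15) follows. $\square$

## 6. Removing the logarithm: proof of Theorem 2

As in the one-dimensional work [6], we use the fact that the conditional third moments are small.

**One more Taylor term.** In Lemma 4(a), put $\kappa=\mathbf EU^{\otimes3}$. We claim that
$$
\|\mathbf E[U-VZ\mid H]\|_p\le C\big(p|\kappa|+p^{3/2}\beta^4\big). \tag{17}
$$
For $\beta>1$, the trivial bound used in that lemma suffices. For $\beta\le1$, (5) gives
$$
|g'(0)-Vh|\le C|\kappa|,\qquad |g''(0)|\le|\kappa||h|^2+C\beta^4(1+|h|).
$$
Each derivative $g^{(i)}$ is a joint cumulant of $U$ and $i$ copies of $\theta$ under the tilted law. So $|g^{(i)}|\le C\beta^{i+1}(1+|h|)^i$ for $i=1,3$. The case $i=1$ gives $|Vg(1)|\le C\beta^4(1+|h|)$, and the case $i=3$ bounds the Taylor remainder. Thus (6) has norm at most
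$$C|\kappa|(1+|h|)^2+C\beta^4(1+|h|)^3 .$$
Since $\|H\|_\psi\le C$, this proves (17).

**Upper bound.** Let $a<1/3$. Since $b_n/\sqrt{v_n}\asymp n^{-1/2}$, it is enough to show $W_p(G_0,G_n)\le Cpb_n$. By (F3), for every $m<n$,
$$
W_p(G_m,G_n)\le\|M_n-M_m\|_p+\sqrt{r_m}\,\|Z\|_p\le C\sqrt{pB_{m+1}}. \tag{18}
$$
If $p\ge n/4$, take $m=0$ and we are done. Otherwise take $m=n-\lceil p\rceil>n/2$. Then (18) is at most $Cpb_n$.

By (8) and (12), the steps $k\le n/2$ cost at most $Cpv_n^{-1}\sum_{k\le n/2}b_k^3\le Cpb_n$.

It remains to treat $n/2<k\le m$. Put $j=n-k$, so that $p\le j\le n$ and $r_k\asymp jb_n^2$. The tensor $\kappa_k=\mathbf E[\xi_k^{\otimes3}\mid\mathcal F_{k-1}]$ is $b_k^3$ times a polynomial in $\pi_k$ that vanishes at $\pi_1$. By (11), $\|\kappa_k\|_p\le Cb_n^3\sqrt{p/n}$.

In (7), bound the first term by applying (17) on each atom of $\mathcal F_{k-1}$. Bound the second term by its $L^p$ norm, using (12) and (F1). This gives
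$$
\begin{aligned}
W_p(G_{k-1},G_k)&\le C\Big(\frac{p\|\kappa_k\|_p}{r_k}+\frac{p^{3/2}b_k^4}{r_k^{3/2}}+\frac{p\|D_k\|_\psi}{\sqrt{r_k}}\Big)\\
&\le Cb_n\Big(\frac{p^{3/2}}{j^{3/2}}+\frac p{\sqrt{nj}}\Big).
\end{aligned}
$$
The sum over $p\le j\le n$ is at most $Cpb_n$.

**Lower bound.** The vector $\widehat T_n$ lies in a lattice $\varepsilon_n\mathbb Z^d$ with $\varepsilon_n\asymp n^{-1/2}$. Hence
$$W_p(\widehat T_n,Z)\ge\mathbf E\operatorname{dist}(Z,\varepsilon_n\mathbb Z^d)\ge c/\sqrt n.\qquad\square$$

For $a<1/3$, the proof of (15) therefore applies with $(Y,\Delta)=(\widehat T_n,n^{-1/2})$. This extends Liang's moderate deviation range from $x=o(n^{1/6}(\log n)^{-1/3})$ to $x=o(n^{1/6})$.
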